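\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\ZZ{{\mathbf Z}}
\def\PP{{\mathbf P}}
\def\AAA{{\mathbf A}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Logarithmic forms, multiplier ideals, and test ideals]
{Periodic logarithmic forms and the comparison of multiplier ideals with test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}.
Primary 13A35; Secondary 14F18, 14G17.}

\begin{abstract}
Musta\c{t}\u{a} and Srinivas proved that their weak ordinarity conjecture has the
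following consequence: for an ideal on a nonsingular variety in characteristic zero, there
is a dense set of reductions to positive characteristic at which the multiplier ideals
become the test ideals, for all exponents at once. We give a short proof of this theorem.
A generator of a multiplier ideal, divided by a root of a suitable function, is a
logarithmic form on a smooth projective variety. Under weak ordinarity, the reduction of
this form is fixed by a power of the Cartier operator, and this equation exhibits the
generator as an element of the test ideal.
\end{abstract}

\maketitle

\section{Introduction}

The singularities of an ideal are measured in characteristic zero by its multiplier
ideals, and in positive characteristic by its test ideals. The first are built from a
resolution of singularities and the second from the Frobenius morphism, yet the two
families are expected to match under reduction mod $p$. Musta\c{t}\u{a} and Srinivas
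\cite{MS} derived this expectation from the following statement, now called the weak
ordinarity conjecture. The purpose of this note is to give a simpler proof of their
result. Throughout, $k$ is an algebraically closed field of characteristic zero, and $A$
denotes a finitely generated $\ZZ$-subalgebra of $k$.

\begin{conjecture}\label{conj1}
If $W$ is a nonsingular, connected projective variety of dimension $n$ over $k$, with a
model over $A$, then the closed points $s$ for which Frobenius acts bijectively on
$H^n(W_s,\cO_{W_s})$ are dense in $\Spec A$.
\end{conjecture}

Both families of ideals are conveniently described by differential forms of top degree.
Let $\fra$ be a nonzero ideal on a nonsingular, connected variety $Y$, and let
$\lambda\geq 0$ be a real number. Over $k$, take a log resolution $\pi\colon X\to Y$ of
$\fra$, with $\fra\cdot\cO_X=\cO_X(-G)$, and identify the rational forms on $X$ and on
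$Y$. The multiplier ideal is given by
\begin{equation}\label{def_J}
\cJ(Y,\fra^{\lambda})\cdot\omega_Y=\pi_*\omega_X(-\lfloor\lambda G\rfloor),
\end{equation}
and does not depend on $\pi$ (see \cite[Theorem~9.2.18]{Laz}). Over a perfect field of
characteristic $p>0$, we have instead the Cartier operator $C\colon\omega_Y\to\omega_Y$.
The test ideal of Hara and Yoshida \cite{HY}, in the description of \cite{BMS} and
\cite[\S 1]{MS}, is given by the increasing union
\begin{equation}\label{def_tau}
\tau(Y,\fra^{\lambda})\cdot\omega_Y=
\bigcup_{e\geq 1}C^e\bigl(\fra^{\lceil\lambda p^e\rceil}\cdot\omega_Y\bigr).
\end{equation}

\begin{conjecture}\label{conj2}
Consider finitely many pairs $(Y,\fra)$, each consisting of a nonsingular, connected
variety over $k$ and a nonzero ideal on it, together with models over $A$. There is a
dense\footnote{For several pairs, \cite[Conjecture~1.2]{MS} reads ``dense open''. This is
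a misprint for ``dense'', which is what is proved there, and what is stated in
\cite[Conjecture~1.3]{BST}. Openness already fails for $\fra=(x^2+y^3)$, see
\cite[\S 4]{MTW}.} set $S$ of closed points of $\Spec A$ such that each pair satisfies
$$\tau(Y_s,\fra_s^{\lambda})=\cJ(Y,\fra^{\lambda})_s
\quad\text{for all $s\in S$ and all $\lambda\geq 0$.}$$
\end{conjecture}

Hara and Yoshida \cite{HY} obtained the inclusion ``$\subseteq$'' for all $\lambda$ over a
dense open subset of $\Spec A$, and the equality for any one $\lambda$ over a dense open
subset depending on $\lambda$. The result we prove is \cite[Theorem~1.3]{MS}.

\begin{theorem}[Musta\c{t}\u{a}--Srinivas]\label{main}
Conjecture~\ref{conj1} implies Conjecture~\ref{conj2}.
\end{theorem}

The converse is due to Musta\c{t}\u{a} \cite{Mus}. The proof of Theorem~\ref{main} in
\cite{MS} first deduces from Conjecture~\ref{conj1} a surjectivity theorem for the Cartier
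operator on direct images \cite[Theorem~5.10]{MS}. It then passes to a principal ideal,
performs semistable reduction, computes test ideals on a singular finite cover of $Y$, and
returns to $Y$ by the transformation rule of Schwede and Tucker \cite{ST}. Bhatt, Schwede,
and Takagi \cite[Theorem~5.3]{BST} removed semistable reduction, and in this way extended
the theorem to singular ambient varieties, a case we do not consider. Their argument still
rests on \cite[Theorem~5.10]{MS}, and on the theory of test modules of normal varieties
and their finite covers. For related consequences of Conjecture~\ref{conj1}, see
\cite{Takagi} and \cite{Stabler}.

Our proof uses none of these tools, nor the theorem of Hara and Yoshida for a fixed
exponent. Suppose that $Y$ is affine, and that a form $\eta$ lies in
$\cJ(Y,\fra^{\lambda})\cdot\omega_Y$ for all $\lambda<c/r$, where $c$ and $r$ are positive
integers. If $g\in\fra^c$ is general of large degree, then $\eta/g^{1/r}$ is a form with
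logarithmic poles on a smooth projective variety. Over a finite field such forms make up a
\emph{finite set}, and Conjecture~\ref{conj1} provides reductions for which $C$ permutes
this set. Hence a power $C^e$ fixes $\eta/g^{1/r}$. When $p^e\equiv 1\pmod r$, this says
that
\begin{equation}\label{key}
\eta=C^e\bigl(g^{(p^e-1)/r}\,\eta\bigr).
\end{equation}
By (\ref{def_tau}), this identity for large $e$ puts $\eta$ in
$\tau(Y,\fra^{\lambda})\cdot\omega_Y$ for all $\lambda<c/r$.

What is new here, as far as we know, is this passage through the periodicity of a single
form. Several ingredients come from earlier work. Roots of functions are adjoined in both
\cite{MS} and \cite{BST}. The choice of $g$ merges two uses of Bertini's theorem from
\cite{MS}: replacing an ideal by general elements, after \cite[Proposition~9.2.28]{Laz},
and adding a general divisor on a compactification. The bijectivity of $C$ on logarithmic
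forms is \cite[Corollary~5.8]{MS}; we reprove it using residues. Shibuta \cite{Shibuta},
building on \cite[Example~4.2]{MTW}, also works with one generator at a time at the right
endpoint of an interval of exponents, in his unconditional proof of the comparison for
polynomials with affinely independent support.

In \S\ref{review} we collect the standard facts on the Cartier operator and on models. In
\S\ref{ideals} we prove the elementary inclusion and reduce to bounded exponents.
Section~\ref{action} contains our only use of Conjecture~\ref{conj1}. In
\S\ref{implication} we construct the logarithmic forms and prove Theorem~\ref{main}.
Beyond the definitions and the material in \S\ref{review}, we need only resolution of
singularities, Bertini's theorem, and the K\"{u}nneth formula.

\section{A review of the standard tools}\label{review}

\subsection{The Cartier operator}\label{cartier}
Let $W$ be a smooth, connected $n$-dimensional variety over a perfect field of
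characteristic $p>0$, and write $q=p^e$. The Cartier operator $C$ is an additive map on
the rational $n$-forms on $W$, with the following local description (see
\cite[\S 1.3]{BK}). If $u_1,\ldots,u_n$ are \'{e}tale coordinates and
$\delta=\frac{du_1}{u_1}\wedge\cdots\wedge\frac{du_n}{u_n}$, then for every rational
function $h$ and every $a\in\ZZ^n$ we have
\begin{equation}\label{local}
C^e(h^qu^a\delta)=
\begin{cases}
hu^{a/q}\delta, & \text{if $a\in q\ZZ^n$};\\
0, & \text{otherwise}.
\end{cases}
\end{equation}
This determines $C^e$, because a regular function is locally a sum of terms $h^qu^a$ with
$h$ regular and all $a_i\geq 0$. We will use four properties.
\begin{enumerate}
\item[(C1)] We have $C^e(h^q\theta)=hC^e(\theta)$, and $C$ commutes with \'{e}tale
pull-back.
\item[(C2)] For every prime divisor $T$ we have
$\ord_T(C^e\theta)+1\geq(\ord_T(\theta)+1)/q$. In particular, $C$ preserves $\omega_W(D)$
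for every reduced divisor $D$.
\item[(C3)] If $D=D'+T$ is a reduced simple normal crossings divisor, with $T$ prime, then
the residue map $\omega_W(D)\to\omega_T(D'\vert_T)$ commutes with $C$.
\item[(C4)] If $W$ is projective and the Frobenius map $F$ is bijective on
$H^n(W,\cO_W)$, then $C$ is injective on $H^0(W,\omega_W)$.
\end{enumerate}
Property (C1) is immediate from (\ref{local}). For (C2) and (C3), work near a general
point of $T$, with $T$ defined by $u_1$. There $\theta$ is a sum of terms $h^qu^a\delta$
with $h$ regular and $a_1\geq\ord_T(\theta)+1$. When $a_1\geq 0$, the residue of such a
term is obtained by deleting $du_1/u_1$ and setting $u_1=0$. Both properties can now be
read off from (\ref{local}). Finally, $C$ is the trace map of Frobenius, so the Serre
duality pairing satisfies $\langle\theta,F\xi\rangle=\langle C\theta,\xi\rangle^p$. This
gives (C4).

\subsection{Models and their closed fibers}\label{models}
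We use the usual formalism of reduction mod $p$, with the conventions of
\cite[\S 2.2]{MS}. Finitely many varieties over $k$, together with finitely many
morphisms, coherent sheaves, sections, and relations among them, can be defined over some
$A$. A subscript $s$ denotes the fiber over a closed point $s\in\Spec A$, whose residue
field $k(s)$ is finite. After inverting a nonzero element of $A$, nonsingular connected
varieties have smooth, geometrically connected fibers. Likewise, open immersions,
\'{e}tale morphisms, projectivity, log resolutions, and simple normal crossings persist in
all fibers, and any finite list of higher direct images of coherent sheaves by projective
morphisms commutes with passing to the fibers.

When looking for a dense set of closed points, we are free to enlarge $A$ to some $A'$.
Indeed, $\Spec A'\to\Spec A$ takes a dense set of closed points to a dense set of closed
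points, and the fibers change by an extension of finite fields. Such an extension does not
affect the bijectivity of $F$ or $C$, or the equality of two ideals, and it commutes with
(\ref{def_tau}) by (C1).

\section{Multiplier ideals and test ideals after reduction}\label{ideals}

Let $(Y,\fra)$ be a pair as in Conjecture~\ref{conj2}, with $\fra$ locally generated by
$m$ sections. We recall the meaning of $\cJ(Y,\fra^{\lambda})_s$ from \cite[\S 3.2]{MS}.
Fix a log resolution as in (\ref{def_J}), and a model for it. Only finitely many divisors
$\lfloor\lambda G\rfloor$ occur for $\lambda<m$, so we may assume that for all $s$
\begin{equation}\label{small}
\cJ(Y,\fra^{\lambda})_s\cdot\omega_{Y_s}=
(\pi_s)_*\omega_{X_s}(-\lfloor\lambda G_s\rfloor)\qquad(\lambda<m).
\end{equation}
The remaining ideals are defined, in accordance with Skoda's theorem, by
\begin{equation}\label{large}
\cJ(Y,\fra^{\lambda})_s=\fra_s\cdot\cJ(Y,\fra^{\lambda-1})_s\qquad(\lambda\geq m).
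\end{equation}
Both assertions below are well known (see \cite{HY} and \cite[Proposition~2.25]{BMS}).

\begin{proposition}\label{easy}
For every closed point $s\in\Spec A$, we have
\begin{enumerate}
\item[i)] $\tau(Y_s,\fra_s^{\lambda})\subseteq\cJ(Y,\fra^{\lambda})_s$ if $\lambda<m$;
\item[ii)] $\tau(Y_s,\fra_s^{\lambda})=\fra_s\cdot\tau(Y_s,\fra_s^{\lambda-1})$ if
$\lambda\geq m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q=p^e$, where $p={\rm char}(k(s))$, and let $\ell=\lceil\lambda q\rceil$. If $\theta$
is a section of $\fra_s^{\ell}\cdot\omega_{Y_s}$ on an open set $U$, and $T$ is a prime
divisor on $\pi_s^{-1}(U)$, then (C2) gives
$$\ord_T(C^e\theta)+1\geq\frac{\ell\cdot\ord_T(G_s)+1}{q}>\lambda\cdot\ord_T(G_s).$$
Thus $\ord_T(C^e\theta)\geq\lfloor\lambda\cdot\ord_T(G_s)\rfloor$, which proves i).

If $\lambda\geq m$, then $\ell\geq mq$, so a monomial of degree $\ell$ in local generators
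$f_1,\ldots,f_m$ of $\fra_s$ is divisible by some $f_i^q$. Hence
$\fra_s^{\ell}=\sum_if_i^q\fra_s^{\ell-q}$. Since $\ell-q=\lceil(\lambda-1)q\rceil$,
assertion ii) follows from (C1).
\end{proof}

\section{The action of the Cartier operator on logarithmic forms}\label{action}

By a \emph{log pair} $(Z,D)$ we mean a smooth, connected projective variety $Z$ with a
reduced simple normal crossings divisor $D$, possibly zero. Its \emph{strata} are $Z$ and
the connected components of the intersections of components of $D$.

\begin{proposition}\label{permutation}
Assume Conjecture~\ref{conj1}. Given finitely many log pairs $(Z,D)$ over $k$, with models
over $A$, there is a dense set $S$ of closed points of $\Spec A$ such that for each pair
and each $s\in S$, the Cartier operator permutes the finite set
$H^0(Z_s,\omega_{Z_s}(D_s))$.
\end{proposition}

\begin{proof}
For a projective variety $W$, put $H(W)=H^{\dim W}(W,\cO_W)$. We may assume that the
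strata of the $(Z_s,D_s)$ are the reductions $W_s$ of the strata $W$ of the given pairs,
and that $\dim H(W_s)=\dim H(W)$. Let $W_1,\ldots,W_N$ be the strata with $H(W_i)\neq 0$,
and let $S$ be the set given by Conjecture~\ref{conj1} for their product. Fix $s\in S$. By
the K\"{u}nneth formula, $F\otimes\cdots\otimes F$ is injective on
$\bigotimes_iH((W_i)_s)$. As no factor is zero, $F$ is injective, hence bijective, on each
of the finite sets $H((W_i)_s)$. By (C4), $C$ is injective on $H^0(W_s,\omega_{W_s})$ for
every stratum $W$.

It remains to show, for a log pair $(Z,D)$ over $k(s)$, that if $C$ is injective on the
regular top forms of every stratum, then it is injective on the finite set
$H^0(Z,\omega_Z(D))$. We use induction on $\dim Z$, and then on the number of components
of $D$. The case $D=0$ is part of the hypothesis. If $D=D'+T$ with $T$ prime, the residue
gives an exact sequence
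$$0\to H^0(Z,\omega_Z(D'))\to H^0(Z,\omega_Z(D))\to H^0(T,\omega_T(D'\vert_T)),$$
compatible with $C$ by (C3). The strata of $(Z,D')$ and of $(T,D'\vert_T)$ are strata of
$(Z,D)$. Therefore $C$ is injective on the two outer spaces, and so on the middle one.
\end{proof}

\section{The implication between the two conjectures}\label{implication}

We first produce the logarithmic forms. This takes place in characteristic zero, and does
not involve Conjecture~\ref{conj1}.

\begin{lemma}\label{root}
Let $\fra$ be a nonzero ideal on a nonsingular, connected affine variety $Y$ over $k$, and
let $c$ and $r$ be positive integers. Suppose that $\eta\neq 0$ is a global section of
$\cJ(Y,\fra^{\lambda})\cdot\omega_Y$ for every $\lambda<c/r$. Then there are a nonzero
$g\in\fra^c$ and a log pair $(Z,D)$ with function field $K(Y)(t)$, where $t^r=g$, such
that
$$\eta/t\in H^0(Z,\omega_Z(D)).$$
\end{lemma}

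\begin{proof}
Let $f_1,\ldots,f_m$ generate $\fra$. Embed $Y$ as a closed subvariety of $\AAA^N$, with
coordinates $x_1,\ldots,x_N$, and let $\overline{Y}$ be its closure in $\PP^N$. By
Hironaka's theorem, there is a projective birational morphism
$\pi\colon X\to\overline{Y}$, with $X$ nonsingular, such that:
\begin{enumerate}
\item[i)] The rational functions $f_1,\ldots,f_m$ generate an invertible subsheaf
$\cO_X(-G)$ of $K(X)$.
\item[ii)] The divisor $G$, the exceptional divisors, and the pull-back $H$ of the
hyperplane at infinity are supported on a reduced simple normal crossings divisor $E$.
\end{enumerate}
Note that $H$ is effective with support $X\smallsetminus\pi^{-1}(Y)$, and that
$1,x_1,\ldots,x_N$ generate $\cO_X(H)$. Below, $\dv$ denotes the divisor on $X$ of a
function or a form.

Over $Y$, the morphism $\pi$ is a log resolution of $\fra$. By (\ref{def_J}), for every
prime divisor $T$ meeting $\pi^{-1}(Y)$ we have $\ord_T(\eta)\geq 0$ and
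$\ord_T(\eta)+1>\lambda\cdot\ord_T(G)$ for all $\lambda<c/r$. Letting $\lambda$ tend to
$c/r$, we see that $\dv(\eta)+E-\frac{c}{r}G$ is effective on $\pi^{-1}(Y)$. We can thus
choose a positive integer $b$ such that on all of $X$
\begin{equation}\label{effective}
\dv(\eta)+E-\tfrac{c}{r}G+bH\geq 0.
\end{equation}

Consider the products of a monomial of degree $c$ in the $f_i$ with a monomial of degree
at most $rb$ in the $x_j$. They lie in $\fra^c$, and they generate $\cO_X(rbH-cG)$. Let
$g$ be a general $k$-linear combination of them. The divisor
$$B=\dv(g)+rbH-cG$$
is a general member of a base-point free linear system, so by Bertini's theorem $E+B$ is
reduced, with simple normal crossings. By (\ref{effective}),
$$r\dv(\eta)-\dv(g)+r(E+B)=r\bigl(\dv(\eta)+E-\tfrac{c}{r}G+bH\bigr)+(r-1)B\geq 0.$$
In other words, $\eta^{\otimes r}/g$ is a global section of $\omega_X(E+B)^{\otimes r}$.

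Let $t$ be an $r^{\rm th}$ root of $g$ in an algebraic closure of $K(X)=K(Y)$. Resolving
the normalization of $X$ in $K(X)(t)$, we get a log pair $(Z,D)$ and a morphism
$\rho\colon Z\to X$, with $D$ the reduced inverse image of $E+B$. If $u$ is a local
equation of a component of $E+B$, then $\rho^*u$ is locally a unit times a monomial in
equations of components of $D$, so $\rho^*(du/u)$ has logarithmic poles along $D$. Hence
pull-back of forms maps $\omega_X(E+B)$ to $\omega_Z(D)$. It follows that
$(\eta/t)^{\otimes r}=\rho^*(\eta^{\otimes r}/g)$ is a regular section of
$\omega_Z(D)^{\otimes r}$, and therefore $\eta/t$ is a regular section of $\omega_Z(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since finitely many pairs are allowed, we may pass to finite open covers, and assume that
in each pair $Y$ is affine and $\fra$ is generated by $m$ elements. By (\ref{large}) and
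Proposition~\ref{easy}, it suffices to find a dense set $S$ of closed points such that for
each pair
\begin{equation}\label{goal}
\cJ(Y,\fra^{\lambda})_s\subseteq\tau(Y_s,\fra_s^{\lambda})
\quad\text{for all $s\in S$ and all $\lambda<m$.}
\end{equation}

Let $r$ be a positive common multiple of the nonzero coefficients of the divisors $G$
fixed in \S\ref{ideals}. Then $\cJ(Y,\fra^{\lambda})$ and its reductions are constant on
each of the intervals $\frac{c-1}{r}\leq\lambda<\frac{c}{r}$, for $c=1,\ldots,mr$. For
each pair and each $c$, choose finitely many nonzero generators $\eta$ of the
corresponding module $\cJ(Y,\fra^{\lambda})\cdot\omega_Y$. For each of them,
Lemma~\ref{root} gives $g$, $t$, a log pair $(Z,D)$, and a form
$\theta=\eta/t\in H^0(Z,\omega_Z(D))$. Choose also a nonempty open subset $V\subseteq Z$
on which $t$ is regular and the rational map to $Y$ is an \'{e}tale morphism
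$\psi\colon V\to Y$. We thus have
$$g\in\fra^c,\qquad t^r=\psi^*g,\qquad t\cdot\theta\vert_V=\psi^*\eta.$$
Enlarge $A$ so that it contains $1/r$, these finitely many objects and relations are
defined over $A$, and the chosen forms generate the models of their modules. Let $S$ be
the dense set that Proposition~\ref{permutation} gives for all the log pairs $(Z,D)$.

Fix $s\in S$, with $p={\rm char}(k(s))$, and fix one of the generators $\eta$, with its
associated data. Since $C$ permutes a finite set containing $\theta_s$, and $p$ is prime
to $r$, every sufficiently divisible $e\geq 1$ satisfies
$$C^e(\theta_s)=\theta_s\qquad\text{and}\qquad q:=p^e\equiv 1\pmod r.$$
For such $e$, property (C1) gives on $V_s$
$$\psi_s^*\,C^e\bigl(g_s^{(q-1)/r}\eta_s\bigr)
=C^e\bigl(t_s^{q}\,\theta_s\bigr)=t_s\,C^e(\theta_s)=t_s\theta_s=\psi_s^*\eta_s.$$
As $\psi_s$ is \'{e}tale and dominant, $\psi_s^*$ is injective on forms, and we obtain the
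identity (\ref{key}):
$$\eta_s=C^e\bigl(g_s^{(q-1)/r}\eta_s\bigr)\in
C^e\bigl(\fra_s^{c(q-1)/r}\cdot\omega_{Y_s}\bigr).$$
Given any $\lambda<c/r$, we may take $e$ so large that
$c(q-1)/r\geq\lceil\lambda q\rceil$. Then
$\eta_s\in\tau(Y_s,\fra_s^{\lambda})\cdot\omega_{Y_s}$ by (\ref{def_tau}). The forms
$\eta_s$ attached to $c$ generate $\cJ(Y,\fra^{\lambda})_s\cdot\omega_{Y_s}$ for
$\frac{c-1}{r}\leq\lambda<\frac{c}{r}$, and these intervals cover $[0,m)$. This proves
(\ref{goal}), and with it the theorem.
\end{proof}

\begin{example}
Let $\fra$ be generated by $f=x^2+y^3$ on $\AAA^2$, and take $\eta=dx\wedge dy$, $c=5$,
and $r=6$. Here the conclusion of Lemma~\ref{root} already holds with $g=f^5$. Indeed, put
$f=w^6$, $t=w^5$, $x=w^3v$, and $y=w^2z$. Then $v^2+z^3=1$, and
$$\frac{\eta}{t}=3\,\frac{dw}{w}\wedge\frac{dz}{v}$$
is a logarithmic form on the product of $\PP^1$ with an elliptic curve. Modulo a prime
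$p\geq 5$, it is fixed by a power of $C$ exactly when this curve is ordinary, that is,
when $p\equiv 1\pmod 3$. For these primes, (\ref{key}) recovers the familiar fact that the
test ideals of $f$ are trivial for all $\lambda<5/6$.
\end{example}

\end{document}
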